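\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\renewcommand{\:}{\colon}

\begin{document}

\title[The exact range of the double point criterion]
{The exact range of the double point criterion for projected embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\:N^n\to M^m$ be a generic smooth or PL map with compact domain, and let $2(m+k)\ge 3(n+1)$.
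We show that every equivariant map from the double point locus of $f$ to $S^{k-1}$ comes, up to homotopy,
from a lift of $f$ to an embedding in $M\x\R^k$.
Melikhov proved this assuming that $m\ge n$ and, in the smooth case, that $f$ is a fold map or $3n-2m\le k$.
Without these hypotheses the theorem contains those of Haefliger and Weber (the case $m=0$).
For a PL map it suffices that the triple point locus have dimension at most $2k-3$.

We also show that for $m\ge n$ the range is exact: the criterion fails on an open set of smooth maps
for every triple of positive integers $(n,m,k)$ with $m\ge n$ and $2(m+k)<3(n+1)$.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it $k$-lift} of a continuous, PL or smooth map $f\:N\to M$ we mean a map $g\:N\to\R^k$ of the same
category such that $f\x g\:N\to M\x\R^k$ is an embedding in that category.
A map which has a $k$-lift is known as a topological, PL or smooth {\it $k$-prem}.
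Two $k$-lifts are {\it isotopic} if they are the two ends of a $k$-lift of $f\x\id_I$, where $I=[0,1]$.

Let $\Delta_f$ and $\Delta^{(3)}_f$ be the spaces of ordered pairs and of ordered triples of distinct points
of $N$ having the same image.
The group $\Z/2$ acts on $\Delta_f$ by transposition, and on $\R^k$ and $S^{k-1}$ by $-1$.
Every $k$-lift $g$ has an equivariant {\it Gauss map} $\tilde g\:\Delta_f\to S^{k-1}$, which sends $(x,y)$
to the direction of $g(y)-g(x)$.

The {\it double point criterion} asserts the converse: if there is an equivariant map $\Delta_f\to S^{k-1}$,
then $f$ is a $k$-prem.
Melikhov \cite[Theorem 1]{M1} proved it for generic maps $N^n\to M^m$ with compact domain in the metastable range
$2(m+k)\ge 3(n+1)$, under two further assumptions.
One is that $m\ge n$.
The other, made in the smooth case, is that either $f$ is a fold map or $3n-2m\le k$.
Neither of them is needed.

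\begin{maintheorem}\label{th1}
Let $2(m+k)\ge 3(n+1)$, let $N$ be compact, and let $f\:N^n\to M^m$ be either

(a) a generic PL map from a polyhedron to a PL manifold, or

(b) a generic smooth map between smooth manifolds.

\noindent
Then every equivariant map $\Delta_f\to S^{k-1}$ is equivariantly homotopic to $\tilde g$ for some PL,
respectively smooth, $k$-lift $g$ of $f$.
If $2(m+k)>3(n+1)$, then $g$ is unique up to isotopy.
\end{maintheorem}

Superscripts indicate dimensions, and a set of negative dimension is empty.
The word ``generic'' is used as in \cite[\S2]{M1}; in (b) it means that the assertion holds on a dense open
subset of $C^\infty(N,M)$.
The manifold $N$ may have boundary.
The only properties of generic maps that we use are those in Propositions \ref{gen-pl} and \ref{gen-smooth}.

\begin{corollary}\label{stable}
Theorem \ref{th1} holds for all stable PL and smooth maps.
In particular, in the metastable range a stable smooth map with compact domain which is a topological $k$-prem
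is a smooth $k$-prem.
\end{corollary}

Indeed, a stable map is left-right equivalent to a generic one (cf.\ \cite[\S2]{M1}).
The second assertion settles \cite[Problem 1.2]{M2} in the whole metastable range.
The proof of Theorem \ref{th1} also works with parameters:

\begin{corollary}\label{conn}
In the situation of Theorem \ref{th1}(b), the map $g\mapsto\tilde g$ from the space of smooth $k$-lifts of $f$
to the space of equivariant maps $\Delta_f\to S^{k-1}$ is $\big(2(m+k)-3(n+1)\big)$-connected.
\end{corollary}

\begin{remark}
It was conjectured that the restriction $3n-2m\le k$ could be weakened to $4n-3m\le k$; see
\cite[Remark 1.7]{M1} and \cite[\S1]{M3}.
For $m=n$ both restrictions read $k\ge n$, whereas Theorem \ref{th1} needs only $2k\ge n+3$.
The fold and dimension hypotheses that the smooth case of \cite[Theorem 2]{AM} inherits from \cite{M1}
(``$f$ is a fold map or $3n-2m\le k$'') can now be dropped as well.

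When $M$ is a point, Theorem \ref{th1} reduces to the embedding theorems of Haefliger \cite{Ha} and
Weber \cite{We}, and Corollary \ref{conn} to the Haefliger--Dax estimate \cite{Da}.
We do not use these results.
\end{remark}

In the PL case genericity can be replaced by a single inequality.

\begin{maintheorem}\label{th2}
Let $f$ be any PL map from a compact polyhedron to a polyhedron.
If $\dim\Delta^{(3)}_f\le 2k-3$, then every equivariant map $\Delta_f\to S^{k-1}$ is equivariantly homotopic
to $\tilde g$ for some PL $k$-lift $g$.
If $\dim\Delta^{(3)}_f\le 2k-4$, then $g$ is unique up to isotopy.
\end{maintheorem}

For $k=1$ the criterion is known to fail just outside the metastable range \cite[Examples 1.1 and 1.12]{M1}.
It turns out that for $m\ge n$ it fails everywhere outside this range.

\begin{maintheorem}\label{th3}
Let $m\ge n\ge 1$, $k\ge 1$ and $2(m+k)<3(n+1)$.
Then there are a closed smooth manifold $N^n$, a smooth manifold $M^m$ and a nonempty open set of smooth maps
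$f\:N\to M$ such that $\Delta_f$ admits an equivariant map to $S^{k-1}$ but $f$ is not even a topological
$k$-prem.
\end{maintheorem}

Thus for $m\ge n\ge 1$ and $k\ge 1$, the double point criterion holds for generic smooth maps
{\it if and only if} $2(m+k)\ge 3(n+1)$.

\begin{remark}
Generic smooth maps are topologically equivalent to PL maps \cite[Theorem A.1]{M1}.
So Theorem \ref{th3} with $(n,m)=(2k,2k+1)$ shows that the bound $2k-3$ in Theorem \ref{th2} is sharp for
every $k\ge 1$.
We do not determine the exact range for $m<n$.
Also, our example for $n=m=k=2$ is a map $S^2\to\R P^2$, so it leaves open whether generic maps between
orientable surfaces are $2$-prems \cite[Problem 1.1]{M3}.
\end{remark}

\begin{remark}
The proof in \cite{M1} is a version of the Whitney trick.
Ours follows the removal of singularities of Gromov and Eliashberg \cite{GE}, whose application to Haefliger's
theorem is described in \cite{Sz} and \cite[2.1.1]{Gr}; for lifts to immersions this method appears in \cite{M2}.
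One replaces the $k$ coordinates of an equivariant map, one at a time, by functions of the form $h(y)-h(x)$.
The new coordinate has to agree with the old one only where the other $k-1$ coordinates vanish.
After a perturbation this zero set has no triple points, not even infinitesimal ones, whatever the singularities
of $f$ are.
So one can solve for $h$, much as in the triple point free case \cite[Proposition 3.6]{M1}.
Our task is to carry this out over a fixed map $f$, and to make it work for polyhedra.
\end{remark}

\section{Generic maps}\label{sec-gen}

\subsection{Generic PL maps}
We recall the definition from \cite[\S2.2 and Appendix B]{M1}.
Fix triangulations $K$ and $L$ of $N$ and $M$.
Consider the maps $f$ which send each simplex $\tau$ of $K$ affinely into a simplex of $L$, the smallest such
simplex $[\tau]$ being prescribed.
It is required that $f^{-1}(\partial\rho)$ be collared in $f^{-1}(\rho)$ for each simplex $\rho$ of $L$;
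this depends only on the assignment $\tau\mapsto[\tau]$.
A property is generic if it holds on a dense open subset of each of these spaces of maps.

\begin{proposition}\label{gen-pl}
A generic PL map from a compact polyhedron $N^n$ to a PL manifold $M^m$ satisfies $\dim\Delta^{(3)}_f\le 3n-2m$.
\end{proposition}

\begin{proof}
For $m\ge n$ this is the general position bound used in \cite[Remark 3.7]{M1}.
Let $m<n$.
Each simplex of $L$ is a face of an $m$-simplex, so the collars give $\dim\tau-\dim[\tau]\le n-m$ for all $\tau$.
For a simplex $\sigma$ of $K$, form the matrix whose columns are the barycentric coordinates of the images of
its vertices.
Up to scaling of the columns, this is a generic matrix with a prescribed pattern of zeros.
By the Frobenius--K\H onig theorem its nullity is the maximum of $0$ and of the numbers $\dim\tau-\dim[\tau]$,
where $\tau$ is a face of $\sigma$.
So the point-inverses of $f$ have dimension at most $n-m$, and $\dim\Delta^{(3)}_f\le n+2(n-m)$.
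\end{proof}

\subsection{Double points of smooth maps}\label{double}
In the smooth case we allow $N$ to be any compact subset of a closed smooth $n$-manifold $W\subset\R^q$.
Smooth maps on $N$ are given together with an extension over $W$, and their targets have no boundary.
If $N$ is a manifold with boundary, we take $W$ to be its double.

Let $\dot W$ be the closure in $W\x W\x S^{q-1}$ of the set of all $(x,y,v)$ with $0\ne y-x\in\R v$.
It is a closed $2n$-manifold.
The function $s=\langle y-x,v\rangle$ has $0$ as a regular value, and $s^{-1}(0)$ is the unit tangent bundle of $W$.
The quotient $\hat W$ of $\dot W$ by $v\mapsto-v$ is the blowup of $W\x W$ along the diagonal.
The half $\check W=\{s\ge 0\}$, with the involution $(x,y,v)\mapsto(y,x,-v)$, compactifies the space of pairs
of distinct points of $W$ (cf.\ \cite{Ro}, \cite[Appendix C]{M1}).

A smooth map $\phi\:\dot W\to\R^r$ will be called {\it skew} if
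\[\phi(y,x,v)=\phi(x,y,v)=-\phi(x,y,-v).\]
Using local sections of $\dot W\to\hat W$, we also regard it as a locally defined map on $\hat W$.
A skew map is equivariant on $\check W$.
Conversely, an equivariant continuous map on a closed invariant subset of $\check W$ is a uniform limit of skew
maps (extend, smooth and average).
For a smooth $g\:W\to\R^r$, the map
\[\delta g=\big(g(y)-g(x)\big)/s\]
is skew, and equals $dg_x(v)$ where $s=0$.

The involution $\iota(x,y,v)=(y,x,v)$ is a reflection in the hypersurface $\{s=0\}$, and the differential of
an $\iota$-invariant function kills the $(-1)$-eigenvectors of $d\iota$.
Therefore
\begin{equation}\label{refl}
\text{\it a regular zero set of $\iota$-invariant functions is transverse to $\{s=0\}$.}
\end{equation}

For a smooth $f\:N\to M^m$, let $\dot\Delta_f$ consist of all $(x,y,v)\in\dot W$ such that $x,y\in N$,
$f(x)=f(y)$, and $df_x(v)=0$ if $x=y$.
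Near a point with $f(x)=f(y)$ it is given, over $N\x N$, by the $m$ equations $\delta(\kappa f)=0$, where
$\kappa$ is a chart of $M$.
A change of chart multiplies $\delta(\kappa f)$ by an invertible matrix function.
Let $\hat\Delta_f$ be the image of $\dot\Delta_f$ in $\hat W$, and let $\check\Delta_f=\dot\Delta_f\cap\check W$.
These sets are compact, and $\Delta_f=\check\Delta_f\cap\{s>0\}$.
A smooth $g\:N\to\R^k$ is a $k$-lift of $f$ precisely when $\delta g$ has no zeros on $\check\Delta_f$.

\subsection{Triple points of smooth maps}\label{triple}
The first projection $p\:\hat W\to W$ is a smooth bundle, whose fiber $W_x$ is the blowup of $W$ at $x$.
Following the iteration principle of multiple point theory \cite{Kl}, let $T$ be the blowup of
$\hat W\x_W\hat W$ along its diagonal.
This is a closed $3n$-manifold.
A point of $T$, called a {\it triple}, is either a pair $(z,z')$ of distinct points of some $W_x$, or a point
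$z\in W_x$ together with a line $l$ tangent to $W_x$ at $z$.

Let $u$ be a smooth map to $\R^r$ defined near $z$ and $z'$.
We say that $u$ {\it vanishes on the triple} if $u(z)=u(z')=0$, respectively if $u(z)=0$ and $du(l)=0$.
Locally on $T$ this is a system of $2r$ smooth equations
\begin{equation}\label{system}
u(z)=0,\qquad\big(u(z')-u(z)\big)/s'=0,
\end{equation}
where $s'$ is a local equation of the exceptional hypersurface of $T$ (away from it, $s'=1$).
If $u$ is multiplied by an invertible matrix function, then so is the left side of \eqref{system}.

Let $T_f$ be the set of triples whose points lie in $\hat\Delta_f$ and on which $\delta(\kappa f)$ vanishes.
It consists of $\Delta^{(3)}_f$ and of the infinitesimal triple points of $f$.
We write $\dim T_f\le d$ if $T_f$ is covered by countably many submanifolds of $T$ of dimension at most $d$.

\begin{lemma}\label{quadrics}
Let $a$ range over the polynomials of degree $\le 2$ on $\R^q$, and let $u=\delta a$.
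Then at any given triple the left side of \eqref{system} takes all values in $\R^2$.
\end{lemma}

\begin{proof}
Let the triple lie over $x$.
If $a(y)=b(y-x)c(y)$, where $b$ is linear and $c$ is affine, then $\delta a=b(v)c(y)$ on $W_x$.
These products span the linear forms of the Segre embedding of $\R P^{q-1}\x\R^q$ in a projective space, and $W_x$
is a smooth submanifold of $\R P^{q-1}\x\R^q$.
It remains to recall that linear forms separate points and tangent vectors of a projective space.
\end{proof}

\subsection{Generic smooth maps}

\begin{proposition}\label{gen-smooth}
For a generic smooth map $f\:N^n\to M^m$ of a compact manifold,

(a) $\dim T_f\le 3n-2m$;

(b) the inclusion $\Delta_f\subset\check\Delta_f$ is an equivariant homotopy equivalence.
\end{proposition}

For closed $N$, part (b) is contained in \cite{Ro} and \cite[Appendix C]{M1}.

\begin{proof}
For $f\:W\to M$ consider three systems of equations: $\delta(\kappa f)=0$ on $\dot W$; its restriction to the
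closed submanifold $\{s=0,\ x\in\partial N\}$; and the system \eqref{system} for $u=\delta(\kappa f)$ on $T$.
Call $f$ {\it regular} if each system has surjective differential at each of its solutions.
This does not depend on the local choices, and it is an open condition by compactness.

To prove density, fix $f$ and a solution of one of the systems.
Vary $\kappa f$ by polynomial maps of degree $\le 2$ near the at most three points of $W$ involved.
By Lemma \ref{quadrics}, the derivative of the system with respect to these variations is surjective.
After cutting them off we may view the variations as vector fields along $f$.
By compactness, finitely many such fields $\xi_i$ serve all solutions.
By parametric transversality, $\exp_f(\sum a_i\xi_i)$ is regular for almost all small $(a_i)$.
The restriction map $C^\infty(W,M)\to C^\infty(N,M)$ is continuous, open and surjective, so the restrictions
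of regular maps form a dense open set.
They clearly satisfy (a).

For (b), write $N=\{\eta\ge 0\}$, where $0$ is a regular value of $\eta\:W\to\R$.
Let $P$ be the solution manifold of the first system.
Then $\check\Delta_f$ is the subset of $P$ where $s$, $\eta(x)$ and $\eta(y)$ are nonnegative.
By \eqref{refl}, $ds\ne 0$ on $P$ along $\{s=0\}$.
Where $s=\eta(x)=0$, the forms $ds$ and $d(\eta(x))$ are independent on $P$ by regularity of the second system,
and $d(\eta(y))=d(\eta(x))+\delta\eta\,ds$.
So at such a point all three forms are positive on some vector.
A partition of unity and averaging give an invariant vector field on $P$ which increases $s$ along $\{s=0\}$
and does not decrease $\eta(x)$ or $\eta(y)$ near their zero sets.
Its flow carries $\check\Delta_f$ into $\Delta_f$ at all positive times.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2} modulo Main Lemma}\label{sec-red}

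\subsection{Formal lifts}
We treat the two categories together; maps and functions on $N$ are understood to be PL or smooth accordingly.
In the PL case $N$ is a compact polyhedron in a Euclidean space, and $\Delta_N$ is the diagonal of $N\x N$.
We use the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
&PL case&smooth case\\ \hline
$D_f$&$\Delta_f$&$\check\Delta_f$\\
$T_f$&$\Delta_f^{(3)}$&as in \S\ref{triple}\\
$\delta g$&$g(y)-g(x)$&as in \S\ref{double}\\
$\ell\:D_f\to(0,\infty)$&$|y-x|$&$1$
\end{tabular}
\end{center}
In both cases $D_{f\x g}$ is the zero set of $\delta g$ in $D_f$, and $g$ is a lift if and only if this set is empty.

An equivariant map $D_f\to\R^r$ is {\it tame} if it is the restriction of a PL map on the compact polyhedron
$\Delta_f\cup\Delta_N$ that vanishes on $\Delta_N$, respectively of a skew map.
Every $\delta g$ is tame.
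A tame map $\phi$ without zeros satisfies
\begin{equation}\label{bound}
c\ell\le|\phi|\le C\ell\quad\text{for some constants }c,C>0.
\end{equation}
In the smooth case this follows from compactness.
In the PL case, $\|\phi\|_1$ and $\|y-x\|_1$ are nonnegative PL functions with the same zeros, and it suffices to
compare them at the vertices of a triangulation on which both are linear.

Let $M_\star$ be a closed subpolyhedron, respectively a closed subset, of $M$.
Put $N_\star=f^{-1}(M_\star)$ and $f_\star=f|_{N_\star}$; smooth maps on $N_\star$ are understood as germs.
A {\it formal $k$-lift} of $f$ is a pair $(\alpha,e)$, where $\alpha\:D_f\to\R^k\but 0$ is continuous and
equivariant, $e\:N_\star\to\R^k$, and $\alpha=\delta e$ on $D_{f_\star}$.
In a {\it homotopy} $(\alpha_t,e_t)$ of formal lifts, $e_t$ is required to be a PL or smooth homotopy; it is then an
isotopy of lifts of $f_\star$.

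\begin{theorem}[Main Theorem]\label{main}
If $\dim T_f\le 2k-3$, then every formal $k$-lift of $f$ is homotopic to $(\delta g,g|_{N_\star})$ for some
$k$-lift $g$.
\end{theorem}

\begin{proof}[Proofs of Theorems \ref{th1}, \ref{th2} and Corollary \ref{conn}]
The inequality $2(m+k)\ge 3(n+1)$ says that $3n-2m\le 2k-3$.
So the existence assertions follow from Theorem \ref{main} with $M_\star=\varnothing$ and from
Propositions \ref{gen-pl} and \ref{gen-smooth}.

Next let $B^j$ be the $j$-ball and $F=f\x\id_{B^j}$; in the smooth case, view $N\x B^j$ as a subset of $W\x S^j$.
Then $D_F=D_f\x B^j$ and $T_F=T_f\x B^j$.
If $\dim T_f+j\le 2k-3$, then Theorem \ref{main} applies to $F$ and the subset $M\x\partial B^j$.
For $j=1$ it turns a homotopy between $\delta g_0$ and $\delta g_1$ in $\R^k\but 0$ into a lift of $f\x\id_I$ whose
ends are isotopic to $g_0$ and $g_1$.
This proves uniqueness.
In the smooth case, for general $j$, it shows that the $j$th relative homotopy sets of the map $g\mapsto\delta g$
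are trivial.
(Continuous families of lifts can be smoothed, because lifts form an open subset of $C^\infty(N,\R^k)$.)
With Proposition \ref{gen-smooth}(b), this proves Corollary \ref{conn}.
\end{proof}

\subsection{Proof of Main Theorem modulo Main Lemma}
We write maps to $\R^k=\R\x\R^{k-1}$ as $\phi=(\phi_1,\phi')$.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $k\ge 1$ and $\dim T_f\le 2k-3$.

(a) Every formal $k$-lift $(\alpha,e)$ is homotopic, with $e$ fixed, to a formal lift $(\phi,e)$ such that $\phi$ is
tame and has the following property.
For each $\eps>0$ there are a tame map $\psi\:D_f\to\R^{k-1}$ and a function $h\:N\to\R$ extending $e_1$ such that
\[|\psi-\phi'|\le\eps\ell\qquad\text{and}\qquad\delta h=\phi_1\ \text{ on }\ \psi^{-1}(0).\]

(b) For each function $h\:N\to\R$ and each $\eps>0$ there is a function $a\:N\to\R$ such that
$|\delta a|\le\eps\ell$ and $\dim T_{f\x(h+a)}\le 2k-5$.
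\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $k$.
If $k=0$, then $D_f$ is empty and there is nothing to prove.
Let $k\ge 1$, and take $\phi$, $\psi$ and $h$ from Lemma \ref{mainlemma}(a).
By \eqref{bound} we may assume that $|\psi-\phi'|\le|\phi|/3$.
Then $\delta h=\phi_1\ne 0$ on $\psi^{-1}(0)$, so the tame map $(\delta h,\psi)$ has no zeros.

The open set $O=\{|\delta h-\phi_1|<|\phi|/3\}$ contains $D_{f_\star}$.
Choose an invariant continuous $\mu\:D_f\to I$ equal to $1$ on $D_{f_\star}$ and to $0$ outside $O$, and put
$\beta=\mu\phi'+(1-\mu)\psi$.
The linear homotopies from $\phi$ to $(\phi_1,\beta)$ and then to $(\delta h,\beta)$ are stationary on $D_{f_\star}$.
The first stays within $|\phi|/3$ of $\phi$.
The second stays within $2|\phi|/3$ of $\phi$ on $O$; outside $O$ it has no zeros because there $\beta=\psi$.
So $(\phi,e)$ is homotopic to $\big((\delta h,\beta),e\big)$.
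Applying \eqref{bound} to $\phi$ on $O$ and to $(\delta h,\psi)$ elsewhere, we also get
$|(\delta h,\beta)|\ge c\ell$ for some $c>0$.

Take $a$ from Lemma \ref{mainlemma}(b) with $\eps=c/2$.
There is a homotopy $a_t$ from $0$ to $a$ with $|\delta a_t|\le|\delta a|$.
Namely, $a_t=ta$ in the smooth case, and $a_t=\max(-At,\min(a,At))$ with $A=\max|a|$ in the PL case.
Then the maps $(\delta h+\delta a_t,\beta)$ and $(e_1+a_t|_{N_\star},e')$ form a homotopy of formal lifts.
Renaming $h+a$ as $h$, we arrive at a formal lift $\big((\delta h,\beta),(h|_{N_\star},e')\big)$ such that
$F=f\x h$ satisfies $\dim T_F\le 2(k-1)-3$.

Now $(\beta|_{D_F},e')$ is a formal $(k-1)$-lift of $F$ with respect to $M_\star\x\R$.
By induction there is a homotopy $(\beta_t,e'_t)$ from it to $(\delta g',g'|_{N_\star})$ for some lift $g'$ of $F$.
By Tietze's theorem and averaging, $\beta_t$ extends to an equivariant homotopy $D_f\to\R^{k-1}$ from $\beta$ to
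$\delta g'$ which equals $\delta e'_t$ on $D_{f_\star}$.
Since $\delta h\ne 0$ outside $D_F$, the maps $(\delta h,\beta_t)$ have no zeros.
Hence $g=(h,g')$ is the required lift.
\end{proof}

\section{Proof of Main Lemma: PL case}\label{sec-pl}

\subsection{Solving for $h$}

\begin{lemma}\label{solve-pl}
Let $N$ be a compact polyhedron, and let $R\subset N\x N$ be a compact subpolyhedron which is an equivalence relation
with classes of at most two points.
Let $N_\star$ be a compact subpolyhedron which is a union of classes, and let $\theta\:R\to\R$ be a PL function with
$\theta(y,x)=-\theta(x,y)$.
Then every PL function $h$ on $N_\star$ satisfying $\delta h=\theta$ on $R\cap N_\star^2$ extends to a PL function
on $N$ satisfying $\delta h=\theta$ on $R$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $Z=R\but(\Delta_N\cup N_\star^2)$.
If $Z$ is empty, any PL extension will do.
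Otherwise $S=\{x\mid(x,x)\in\bar Z\}$ is a compact polyhedron with $\dim S<\dim Z$.
Let $N'$ be the union of $N_\star$ and of all classes that meet $S$; it is a compact polyhedron.
A point of $Z\cap(N')^2$ has a coordinate in $S$ and is determined by either of its coordinates.
So $\dim Z\cap(N')^2\le\dim S$.
By induction, the given function extends to a solution on $N'$, which we extend further to a PL function $h'$ on $N$.

The function $\theta'=\theta-\delta h'$ vanishes on $R\cap(N')^2$.
Let $Q=\bar Z\cup\big(R\cap(N')^2\big)$ and let $\pi\:Q\to N$ be the first projection.
Over $N'$ we have $\theta'=0$.
Over a point $x\notin N'$ there is at most one point of $Q$, because $(x,x)\notin Q$.
Hence $\theta'|_Q=u\pi$ for a function $u$ on $\pi(Q)$.
The graph of $u$ is the compact polyhedron $(\pi\x\theta')(Q)$, so $u$ is PL.
Extend it to a PL function on $N$.
For $(x,y)\in Q$ we have
\[u(y)-u(x)=\theta'(y,x)-\theta'(x,y)=-2\theta'(x,y).\]
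Since $R=Q\cup\Delta_N$ and $u=0$ on $N'$, the function $h=h'-u/2$ is as required.
\end{proof}

\subsection{General position}
Triangulate $N$ so that $N_\star$ is a subcomplex and so that $f$, followed by a PL embedding of $f(N)$ in a Euclidean
space, is linear on simplexes.
We require the same of $e$ in part (a) of the Main Lemma, and of $h$ in part (b).
Embed $N$ in $\R^V$ by barycentric coordinates, where $V$ is the set of vertices.
Then these maps are restrictions of linear maps on $\R^V$, and $\ell$ changes by a bounded factor.

For a simplex $\sigma$, let $k_\sigma$ be the dimension of the kernel of $f$ on the vectors parallel to $\sigma$.
If $k_\sigma>0$, then
\begin{equation}\label{simplex}
3k_\sigma\le\dim\sigma+2k_\sigma=\dim\Delta^{(3)}_{f|_\sigma}\le 2k-3.
\end{equation}
Any three points of $N$ that are collinear in $\R^V$ lie in one simplex, namely the carrier of the middle one.

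We shall use the following count.
Suppose that each point of a semialgebraic set $X$ imposes $r$ independent affine conditions on a vector $a$ of a
finite-dimensional space $E$, and that the incidence set in $X\x E$ is semialgebraic.
Then this set has dimension $\dim X+\dim E-r$.
So for almost every $a$, the points of $X$ whose conditions are satisfied form a set of dimension at most $\dim X-r$.

\begin{proof}[Proof of Lemma \ref{mainlemma}(b)]
Let $a$ be a small linear function on $\R^V$.
A non-collinear $(x,y,z)\in T_f$ lies in $T_{f\x(h+a)}$ if and only if $h+a$ kills $y-x$ and $z-x$.
These are two independent conditions on $a$.
So for almost every $a$ such triples form a set of dimension at most $2k-5$.
Also, for almost every $a$ each positive $k_\sigma$ drops by one when $f$ is replaced by $f\x(h+a)$.
By \eqref{simplex}, the triples lying in one simplex then also form a set of dimension at most $2k-5$.
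\end{proof}

\subsection{Construction of $\phi$ and $\psi$}

\begin{proof}[Proof of Lemma \ref{mainlemma}(a)]
Let $(x,y)\in\Delta_f$.
Splitting $y-x\in\R^V$ into its positive and negative parts, we get
\[y-x=\lambda(y'-x'),\qquad\lambda=\tfrac12\|y-x\|_1,\]
where $x'$ and $y'$ lie in the carriers of $x$ and $y$, and have disjoint carriers.
By linearity $f(x')=f(y')$.
The pairs in $\Delta_f$ with disjoint carriers form a compact polyhedron.
The map $(x',y')\mapsto y'-x'$ identifies it with a polyhedron $B=-B$ in the sphere $\|\cdot\|_1=2$.
Every odd PL map $\omega\:B\to\R^r$ extends to $\Delta_f$ by the formula $\omega(x,y)=\lambda\,\omega(y'-x')$.
This extension is tame, since it is the composition of $(x,y)\mapsto y-x$ with the cone on $\omega$.

Put $\lambda_t=(1-t)\lambda+t$ and
\[\alpha_t(x,y)=\frac{\lambda}{\lambda_t}\,\alpha\big((1-t)x+tx',\,(1-t)y+ty'\big).\]
This homotopy has no zeros, and it is stationary on $\Delta_{f_\star}$, where $\alpha=\delta e$ is linear in $y-x$.
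It ends with the map $\lambda\,\alpha(x',y')$.
Approximate $\alpha|_B$ by an odd PL map, keeping it fixed on the pairs from $\Delta_{f_\star}$.
The tame extension of this approximation is our $\phi$.

Choose a centrally symmetric triangulation of $B$ on which $\phi$ is linear, and let $E$ be the space of odd
functions on $B$ that are linear on its simplexes.
Coordinates on $E$ are given by the values at one vertex from each opposite pair.
No simplex contains two opposite vertices.
So in these coordinates, evaluation at $b\in B$ is the vector of signed barycentric coordinates of $b$.
This vector has $\|\cdot\|_1=1$ and determines $b$.
Consequently the evaluations at $b$ and $b'$ are independent unless $b'=\pm b$.

We claim that for almost every $\psi\in E^{k-1}$ there is no $(x,y,z)\in T_f$ with $\psi(x,y)=\psi(x,z)=0$.
A non-collinear triple imposes $2k-2>\dim T_f$ independent conditions on $\psi$, so these triples are avoided.
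For a collinear triple, $y'-x'$ lies in the kernel of $f$ on the vectors parallel to some simplex $\sigma$.
This kernel meets $B$ in a set of dimension at most $k_\sigma-1$, which is less than $k-1$ by \eqref{simplex}.
Almost every $\psi$ has no zeros on these sets, and the claim follows.

Choose such a $\psi$ so close to $\phi'$ on $B$ that $|\psi-\phi'|\le\eps\ell$.
Then $R=\psi^{-1}(0)\cup\Delta_N$ is an equivalence relation with classes of at most two points.
Lemma \ref{solve-pl}, applied to $\theta=\phi_1$ and the function $e_1$, provides $h$.
\end{proof}

\section{Proof of Main Lemma: Smooth case}\label{sec-sm}

\subsection{General position}

\begin{lemma}\label{gp}
Let $\psi$ be a skew map to $\R^r$, and let $\dim T_f\le d$.
For almost every polynomial map $a\:\R^q\to\R^r$ of degree $\le 2$, the triples of $T_f$ on which $\psi+\delta a$
vanishes form a set of dimension at most $d-2r$.
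\end{lemma}

\begin{proof}
Cover $T_f$ by countably many submanifolds of dimension at most $d$, on each of which the system \eqref{system}
for $\psi+\delta a$ is defined.
By Lemma \ref{quadrics} its left side is a submersion in $a$, so parametric transversality applies.
\end{proof}

Lemma \ref{mainlemma}(b) is the case $r=1$, $\psi=\delta h$.

\subsection{Solving for $h$}

\begin{lemma}\label{solve-sm}
Let $\psi$ be a skew map that vanishes on no triple of $T_f$, and let $Z$ be its zero set in $\hat\Delta_f$.
Then for every skew function $\theta$ there is a smooth $h\:W\to\R$ with $\delta h=\theta$ on $Z$.
\end{lemma}

\begin{proof}
The set $Z$ is compact and $\iota$-invariant.
The hypothesis says that $p|_Z$ is injective, and that at each $z\in Z$ the differential of
$(\delta(\kappa f),\psi)$ is injective along the fiber of $p$.
Choose $n$ components of this map whose differentials at $z$ are independent along the fiber.
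Near $z$, their zero set is an $n$-manifold $Y$ which contains the nearby points of $Z$, and which $p$ maps
diffeomorphically onto an open set $U\subset W$.
Since $Z$ is compact and $p|_Z$ is injective, we may shrink $U$ so that $Z\cap p^{-1}(U)\subset Y$.

The function $\omega=-\frac12s\theta$ is well defined on $\hat W$, and $\omega\iota=-\omega$.
Put $h_U=\omega\circ(p|_Y)^{-1}$.
Cover $p(Z)$ by finitely many such sets $U$, and put $h=\sum\rho_Uh_U$, where each $\rho_U$ is supported in $U$ and
$\sum\rho_U=1$ near $p(Z)$.
Then $hp=\omega$ on $Z$.
So for $z=(x,y,v)\in Z$ we have
\[h(y)-h(x)=\omega(\iota z)-\omega(z)=s\,\theta(z).\]
This proves the assertion where $s\ne 0$.

Now let $z=(x,x,v)\in Z$ and $x\in U$.
Near $z$, the manifold $Y$ is a regular zero set of $\iota$-invariant functions.
In particular it is $\iota$-invariant there, and the same computation gives $s\,(\delta h_U-\theta)=0$ on $Y$ near $z$.
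By \eqref{refl}, the points with $s\ne 0$ are dense in this part of $Y$.
Hence $d(h_U)_x(v)=\theta(z)$.
Since also $h_U(x)=\omega(z)=0$, the derivatives of the $\rho_U$ contribute nothing, and $dh_x(v)=\theta(z)$.
\end{proof}

\subsection{Construction of $\phi$ and $\psi$}

\begin{proof}[Proof of Lemma \ref{mainlemma}(a)]
Extend $e$ over $W$, and approximate $\alpha-\delta e$ on $\check\Delta_f$ by a skew map $\gamma$.
Let $\chi\:M\to I$ be smooth, equal to $1$ outside a small neighborhood of $M_\star$ and to $0$ on a smaller open
neighborhood $U$.
Put
\[\phi=\delta e+\chi\big(f(x)\big)\,\chi\big(f(y)\big)\,\gamma.\]
Since $\alpha-\delta e$ vanishes on $\check\Delta_{f_\star}$, the skew map $\phi$ equals $\alpha$ there and is
uniformly close to $\alpha$ on $\check\Delta_f$.
So the linear homotopy between them has no zeros.

As $2k-3-2(k-1)<0$, Lemma \ref{gp} gives an arbitrarily small $a$ such that $\psi=\phi'+\delta a$ vanishes on no
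triple of $T_f$.
Lemma \ref{solve-sm} gives an $h_0$ with $\delta h_0=\phi_1-\delta e_1$ on the zero set of $\psi$ in $\hat\Delta_f$.
Let $\chi_0\:M\to I$ be smooth, equal to $0$ near $M_\star$ and to $1$ outside $U$.
Put $h=e_1+(\chi_0\circ f)\,h_0$.
Then $h=e_1$ near $N_\star$, and $\delta h=\delta e_1+\chi_0\big(f(x)\big)\,\delta h_0$ on $\check\Delta_f$.
Since $\phi_1=\delta e_1$ over $U$, we get $\delta h=\phi_1$ on $\psi^{-1}(0)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec-ex}

Let $N$ be closed.
An equivariant map $\check\Delta_f\to S^{k-1}$ extends over an invariant neighborhood of $\check\Delta_f$ in $\check N$,
and this neighborhood contains $\check\Delta_{f'}$ for all $f'$ close to $f$.
So it suffices to find one $f$ such that $\check\Delta_f$ admits an equivariant map to $S^{k-1}$, while no $f'$
close to $f$ has a topological $k$-lift.

Except when $n=m=k=2$, the obstruction comes from the following fact.
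If $g$ is a $k$-lift and $(p_1,p_2,p_3)$ is a triple point, then
\begin{equation}\label{penrose}
\tilde g(p_1,p_2),\ \tilde g(p_2,p_3)\text{ and }\tilde g(p_3,p_1)\text{ are not all equal,}
\end{equation}
because the three differences add up to zero.
For $k=1$ this is the Penrose staircase of \cite{M1}; in cohomology it becomes the Arnold--Cohen relation for
configuration spaces.
We write $c=m-n$.

\subsection{The case $k=1$}
Here $n\ge 2c$.
For $c=0$ take the triple covering of the circle.
For $c\ge 1$ take the immersion of a closed $2c$-manifold in $\R^{3c}$ constructed in \cite[Example 1.12]{M1}.
In both cases $\check\Delta_f=\Delta_f$ maps equivariantly to $S^0$, and there is a transverse triple point
$(p_1,p_2,p_3)$ such that $(p_1,p_2)$, $(p_2,p_3)$ and $(p_3,p_1)$ are joined by paths of transverse double points.
By \eqref{penrose} the latter property rules out a $1$-lift.
Both properties survive multiplication by the identity map of a torus, as well as small perturbations.

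\subsection{Three sheets}\label{sheets}
In \S\S\ref{sheets}--\ref{verif} we assume that $k\ge 2$ and $(n,m,k)\ne(2,2,2)$.
We first build three sheets whose triple points contain a product of two $(k-1)$-spheres.
Then we modify them, away from these triple points, so that every equivariant map violates \eqref{penrose}.

Put $d=k-1$, $j=3n-2m-2d\ge 0$ and $l=d-1+c+j$.
Then $n=2d+2c+j$ and $m=2d+3c+j$, and our assumption means that $l\ge 1$.
Let
\[M_0=\R^d\x\R\x\R^{d-1}\x(\R^c)^3\x\R^j,\quad\text{with coordinates }(x,t,y,z_1,z_2,z_3,w).\]
Fix an even smooth function $\rho$ on $\R$ with $\rho=1$ on $[-1,1]$, $\rho'<0$ on $(1,\infty)$ and $\rho(2)=0$.
Put
\[h_1=\rho(t)-|x|^2,\qquad h_2=t,\qquad h_3=\rho(x_1)-t-|y|^2.\]
Let $A_i\subset M_0\x\R$ be the $n$-manifold given by $z_i=0$ and $\xi_i^2=h_i$, where $\xi_i$ is the last coordinate.
Let $f_0\:N_0=A_1\sqcup A_2\sqcup A_3\to M_0$ be the projection.

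Write $u=(x,\xi_1)\in\R^k$ and $v=(y,\xi_2,\xi_3)\in\R^k$.
Eliminating $t$, and noting that $|x|\le 1$ on $A_1$, we find the fiber products of the $A_i$ over $M_0$:
\begin{align*}
A_{12}&=\{(u,\xi_2): |u|^2=\rho(\xi_2^2)\}\x\{(y,z_3,w)\}&&\cong S^k\x\R^l,\\
A_{23}&=\{(v,x_1): |v|^2=\rho(x_1)\}\x\{(x_2,\dots,x_d,z_1,w)\}&&\cong S^k\x\R^l,\\
A_{31}&=\{(u,y,\xi_3): |u|^2=\rho(1-|y|^2-\xi_3^2)\}\x\{(z_2,w)\}&&\cong S^{2d}\x\R^{c+j},\\
A_{123}&=\{|u|=1\}\x\{|v|=1\}\x\{w\}&&=S^d\x S^d\x\R^j.
\end{align*}
The defining equations are regular, so all these double and triple points are transverse.
Let $\Theta=S^d\x S^d\x 0\subset A_{123}$, and let $\theta_{12}$, $\theta_{23}$, $\theta_{31}$ be its projections to
$A_{12}$, $A_{23}$, $A_{31}$.
Consider the two spheres $S_u=\{v=(0,0,1)\}$ and $S_v=\{u=(0,1)\}$ in $\Theta$.
The images $\theta_{12}(S_v)$ and $\theta_{23}(S_u)$ are $d$-disks.
The sphere $\theta_{12}(S_u)$ bounds the hemisphere $\{\xi_2\ge 0\}$ of $S^k\x 0$, and $\theta_{23}(S_v)$ bounds
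the hemisphere $\{x_1\ge 0\}$.

Define a map $\phi$ to $\R^k$ to be $u-(0,\frac12)$ on $A_{12}$, $v-(0,\frac12,\frac12)$ on $A_{23}$, and a nonzero
constant on $A_{31}$.
Extend it equivariantly to the transposed pairs.
Its zeros lie over the closed sets
\begin{align*}
\Lambda_{12}&=\{x=0,\ t>1,\ \rho(t)=\tfrac14,\ z_1=z_2=0\},\\
\Lambda_{23}&=\{y=0,\ t=\tfrac14,\ \rho(x_1)=\tfrac12,\ z_2=z_3=0\}.
\end{align*}
The first hemisphere has two points over $\Lambda_{12}$, with $\xi_1=\pm\frac12$.
The second has four points over $\Lambda_{23}$, with $\xi_2,\xi_3=\pm\frac12$.
On each hemisphere choose a smooth map to $\R^l$ which vanishes on the boundary, is constant near each of these points,
and takes distinct values at them.
This is where $l\ge 1$ is used.
The graphs of these maps are $k$-disks $F_{12}\subset A_{12}$ and $F_{23}\subset A_{23}$, each containing exactly
one zero of $\phi$.
Put
\[Y_0=\theta_{12}(\Theta)\cup\theta_{23}(\Theta)\cup(S^{2d}\x 0)\cup F_{12}\cup F_{23}.\]
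Among these five sets, only $F_{12}$ has points with $t>1$, and only $F_{23}$ has points with $|x|>1$.
Hence
\begin{equation}\label{one}
\text{\it $Y_0$ has at most one point over each point of $\Lambda_{12}\cup\Lambda_{23}$.}
\end{equation}

\subsection{Replacing zeros by antipodal spheres}
We make the same modification at each of the two zeros $o$ of $\phi$ in $Y_0$.
Near the two points of the pair $o$, the map $f_0$ is an immersion.
Also, near $o$ the map $\phi$ is a local diffeomorphism in the $k$ variables $(x,t)$, respectively $(x_1,t,y)$.
Replacing these variables by $\phi$, we get a small chart $D\x B$ of $M_0$, centered at the image of $o$.
Here $D\subset\R^k$ is an open ball of radius $\eps$, and $B$ is an open ball in $\R^l\x\R^c\x\R^c$.
The two sheets through $o$ are mapped onto $D\x B'$ and $D\x\sigma B'$, where $B'=B\cap(\R^l\x 0\x\R^c)$ and $\sigma$
interchanges the two copies of $\R^c$.
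On their intersection $\phi$ is the projection to $D$.
All zeros of $\phi$ over the chart lie over $0\x B$.
By \eqref{one} we may assume that the part of $Y_0$ over the closed chart is the disk $\bar D\x 0$ in this pair of sheets.

Remove $0\x\bar B$ from $M_0$, and remove its preimage from $N_0$.
Let $H$ be the quotient of $S^d\x(-\eps,\eps)\x B$ by the free involution $(\omega,r,b)\mapsto(-\omega,-r,\sigma b)$.
Attach $H$ to the target by identifying $(\omega,r,b)$ with $(r\omega,b)$ for $r>0$.
Attach $H'=S^d\x(-\eps,\eps)\x B'$ to the source as follows: $(\omega,r,b)$ is identified with the point of the first
sheet over $(r\omega,b)$ if $r>0$, and with the point of the second sheet over $(r\omega,\sigma b)$ if $r<0$.
The resulting manifolds are Hausdorff because the closed set $0\x\bar B$ was removed.
Extend $f_0$ by the quotient map $H'\to H$.
Having done this at both zeros, we obtain a smooth map $f_1\:N_1\to M_1$.
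Points with $r=0$ will be called {\it new}.

On $H'$ the map $f_1$ is an immersion.
Its double points there are the pairs $\big((\omega,r,b),(-\omega,-r,b)\big)$ with $b\in B'\cap\sigma B'$, and they are
transverse.
On these pairs $\phi/|\phi|=\omega$ for both signs of $r$.
Let $X\subset\Delta_{f_1}$ consist of the new pairs and of the pairs coming from two different $A_i$, and let
$Z\subset X$ be the set of remaining zeros of $\phi$.
Both sets are closed in $N_1\x N_1$, and $\phi/|\phi|$ extends to an equivariant map $X\but Z\to S^d$.

Let $Y\subset X$ be the compact set obtained from $Y_0$ by replacing each $o$ with the sphere of new pairs having $b=0$.
Transposition acts antipodally on these two spheres.
The disks $F_{12}$ and $F_{23}$ have become cylinders in $Y$ which join them to $\theta_{12}(S_u)$ and
$\theta_{23}(S_v)$.

\subsection{Construction of $f$}
Let $K\subset N_1$ be the union of the two projections of $Y$.
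By \eqref{one}, over a point of $\Lambda_{12}\cup\Lambda_{23}$ the set $K$ is either empty or consists of the two
coordinates of one point of $Y$, at which $\phi\ne 0$.
So $K\x K$ misses $Z$.
Choose a smooth function $\eta$ on $N_1$, positive on $K$ and having $0$ as a regular value, such that
$N'=\{\eta\ge 0\}$ is compact and $N'\x N'$ misses $Z$.
Put
\[N=\{(p,\zeta)\in N_1\x\R\mid\zeta^2=\eta(p)\},\qquad M=M_1,\qquad f(p,\zeta)=f_1(p).\]
Thus $N$ is a closed $n$-manifold, the double of $N'$.

The part of $\check\Delta_f$ lying over $X$ is open and closed, and it maps equivariantly to $S^d$ through $X\but Z$.
On the rest consider the map $(\delta\xi,\delta\zeta)$ to $\R^2\subset\R^k$, where $\xi=\xi_i$ on $A_i$.
It has no zeros, because $(f,\xi,\zeta)$ embeds the part of $N$ over each $A_i$.
Near a new point $f_1$ is an embedding, so there $\delta\xi=0$ and $\delta\zeta\ne 0$, and the map extends continuously.
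Thus $\check\Delta_f$ admits an equivariant map to $S^{k-1}$.

\subsection{Verification}\label{verif}
Identify $\Int N'$ with the half $\{\zeta>0\}$ of $N$.
The double points in $Y$ are transverse.
So a tubular neighborhood construction gives an invariant open neighborhood $O$ of $Y$ in $N\x N$ which retracts
equivariantly onto $O\cap\Delta_{f'}$ for every $f'$ close to $f$.
Suppose that such an $f'$ has a topological $k$-lift $g$.
Then there is an equivariant map $\beta\:O\to S^d$ which agrees with $\tilde g$ on $O\cap\Delta_{f'}$.
The triple points in $\Theta$ are also transverse, so the inclusion $\Theta\subset N^3$ is close to a map into
$\Delta^{(3)}_{f'}$.
By \eqref{penrose}, the map
\[\Phi=(\beta\theta_{12},\beta\theta_{23},\beta\theta_{31})\:\Theta\to S^d\x S^d\x S^d\]
is therefore homotopic to a map that misses the thin diagonal.

Let $a_1,a_2,a_3\in H^d(\Theta;\Z/2)$ be the pullbacks of the generator under the three components of $\Phi$.
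An odd map $S^d\to S^d$ has odd degree, so $a_1[S_u]=a_2[S_v]=1$.
Since $\theta_{12}(S_v)$ and $\theta_{23}(S_u)$ are disks, $a_1[S_v]=a_2[S_u]=0$.
Since $\theta_{31}$ factors through $S^{2d}\subset Y$, we have $a_3=0$.
So the $\bmod\,2$ intersection number of $\Phi$ with the thin diagonal is
\[(a_1+a_2)(a_2+a_3)[\Theta]=a_1a_2[\Theta]=1,\]
which is a contradiction.

\subsection{The case $n=m=k=2$}
On the torus $E=\R^2/\Z^2$ consider the involutions
\[\tau(s,t)=(s+\tfrac12,\,-t),\qquad\sigma(s,t)=(-s,\,\tfrac14-t),\qquad
\sigma'(s,t)=\tau\sigma\tau(s,t)=(-s,\,-\tfrac14-t).\]
They generate a dihedral group $G$ of order $8$.
Its only nontrivial elements with fixed points are $\sigma$ and $\sigma'$, and these two commute.
The Riemann surfaces $N=E/\sigma'$ and $\tilde M=E/\langle\sigma,\sigma'\rangle$ are spheres, and $M=E/G$ is a
projective plane.
Let $\pi\:E\to N$ and $f\:N\to M$ be the projections.
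Then $f$ is the composition of a branched double covering $b\:N\to\tilde M$, equivalent to $z\mapsto z^2$, and the
covering $\tilde M\to M$.
The deck involution $x\mapsto x^*$ of $b$ is induced by $\sigma$.

We have $\check\Delta_f=\check\Delta_b\sqcup X$, where $X=\{(x,y)\mid b(y)=\tau b(x)\}$.
Since $\sigma\sigma'$ has no fixed points, $e\mapsto(\pi e,\pi\tau e)$ is a homeomorphism $E\to X$.
Under it $\tau$ becomes the transposition, and $\sigma$ becomes $(x,y)\mapsto(x^*,y)$.
The function $\exp(2\pi is)$ is an equivariant map $X\to S^1$.
Also $z/(1+|z|^2)$ is a smooth $2$-lift of $z\mapsto z^2$.
Hence $\check\Delta_f$ admits an equivariant map to $S^1$.

Let $U\subset M$ be the union of small closed disks about the two critical values.
Over each of them lie two unbranched sheets and one branched disk; let $V$ be the union of the two branched disks.
Let $f'$ be close to $f$.
After composing it with a diffeomorphism of $N$, we may assume that $f'=f$ outside $\Int V$ and that
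$f'(\Int V)\subset\Int U$.
Define an equivariant map $E=X\to\Delta_{f'}$ as follows.
If $x\in V$, move $y$ within its unbranched sheet to the point over $f'(x)$.
If $y\in V$, move $x$ in the same way.
Leave the other pairs unchanged.

Suppose that $g\:N\to\C$ is a topological $2$-lift of $f'$.
Pulling back $g(y)-g(x)$ to $E$, we get a map $\phi\:E\to\C\but 0$ with $\phi\tau=-\phi$.
Its homotopy class is $\tau$-invariant, so $\phi=\exp(2\pi i\nu s+\lambda)$ for some $\nu\in\Z$ and some continuous
$\lambda\:E\to\C$.
The function $\lambda\tau-\lambda$ is constant and changes sign under $\tau$.
So it vanishes, and therefore $\nu$ is odd.
Put
\[\chi=\exp\big(2\pi i\nu s+\tfrac12(\lambda-\lambda\sigma)\big),\qquad\text{so that}\quad\chi^2=\phi/(\phi\sigma).\]
The set $\pi^{-1}(V)$ consists of four disks $D_1,\dots,D_4$ about the fixed points $o_1,\dots,o_4$ of $\sigma$.
We number them so that $s=0$ at $o_1$, $o_2$ and $s=\frac12$ at $o_3$, $o_4$.
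Then
\[\chi(o_1)=\chi(o_2)=1,\qquad\chi(o_3)=\chi(o_4)=-1,\]
and $\pi$ maps both $D_1$ and $D_2=\sigma'D_1$ onto the same disk $V_1$, preserving orientation.
Outside the interiors of the four disks, $\phi-\phi\sigma=g(x^*)-g(x)\ne 0$, and so $\chi\ne\pm1$.
Let $w_i$ denote the winding number about $0$ along $\partial D_i$.
We claim that
\begin{equation}\label{wind}
w_i\big(\chi+\chi(o_i)\big)=0\qquad(i=1,\dots,4).
\end{equation}

Identify $D_i$ with a component of $V$, and let $r$ be a continuous square root of $\phi$ on it.
Then $\chi=\chi(o_i)\,r/(r\sigma)$ on $D_i$, so we have to show that $w_i(r+r\sigma)=0$.
The maps $(f',r)$ and $(f',-r)$ from $D_i$ to $U\x\C$ have disjoint images.
Indeed, suppose that $f'(x)=f'(x')$ and $r(x)=-r(x')$.
Then $x$ and $x'$ are paired with the same point $y$, and $\phi(x)=\phi(x')$.
Hence $g(x)=g(x')$, so $x=x'$ and $r(x)=0$, which is impossible.
The boundaries of these two singular disks are closed $2$-strand braids in the boundary of a $4$-ball (a component of
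$U$ times a large disk in $\C$), and so they have linking number $0$.
The linking number of two disjoint closed braids is the total winding number of the differences between their strands.
Here it equals $\pm\big(w_i(2r)+w_i(r+r\sigma)\big)$.
As $w_i(2r)=0$, this proves \eqref{wind}.

Finally, $\chi-1$ has no zeros outside the interiors of the four disks, and $w_i(\phi\sigma)=0$.
Using \eqref{wind} first for $i=3,4$ and then for $i=1,2$, we obtain
\[0=\sum_{i=1}^4w_i(\chi-1)=\sum_{i=1}^2w_i(\chi-1)=\sum_{i=1}^2w_i(\chi^2-1)=\sum_{i=1}^2w_i(\phi-\phi\sigma).\]
The right side is twice the winding number of $g(x^*)-g(x)$ along $\partial V_1$.
That function is odd with respect to the antipodal involution $x\mapsto x^*$ of $\partial V_1$, so its winding number
is odd.
This contradiction completes the proof of Theorem \ref{th3}.
\qed

\end{document}
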